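\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]{\renewcommand\theinnercustomthm{#1}\innercustomthm}{\endinnercustomthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cK}{\mathcal K}
\newcommand{\sx}{\mathsf x}
\newcommand{\sy}{\mathsf y}
\newcommand{\ff}{\mathsf f}
\newcommand{\jj}{\mathfrak j}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\newcommand{\LE}{\operatorname{LE}}
\newcommand{\First}{\operatorname{First}}
\newcommand{\capa}{\operatorname{cap}}
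\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Av}{\mathsf{Av}}
\newcommand{\Good}{\mathsf{Good}}
\newcommand{\Meso}{\mathtt{Meso}_n}

\title[Uniform convergence at the rough-smooth boundary]{Uniform convergence at the rough-smooth boundary for the sharp range of weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the Temperleyan backbone of the two-periodic Aztec diamond of size $n$, with a weight $a\in(0,1)$ that may depend on $n$. At the rough-smooth boundary, we prove that the rescaled backbone converges uniformly on compact sets to the Airy line ensemble if and only if $na(1-a)^2\to\infty$. For fixed $a$ this settles a conjecture of Chhita, Dauvergne and Finn, and we show that the largest backtrack of a boundary path is asymptotic to an explicit multiple of $\log n$. The proof compares the spanning forest with forests grown from finitely many independent loop-erased walks.
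\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In the two-periodic Aztec diamond, domino tilings of a diamond of size $n$ are weighted by a periodic pattern of weights $a$ and $1$. A large tiling is frozen near the corners, rough in an annulus, and smooth in the middle. The inner edge of the annulus is the rough-smooth boundary. The tiling is random on both of its sides, so no local rule says where it lies.

Chhita, Dauvergne and Finn \cite{CDF26} located this boundary using the \emph{backbone paths} of the spanning forest that Temperley's bijection attaches to a tiling. For fixed $a$, they proved that the last backbone paths converge to the Airy line ensemble in finite dimensional distributions. They conjectured that the convergence is uniform on compact sets. Our first theorem gives uniform convergence and determines exactly how $a$ may depend on $n$.

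\begin{customthm}{1}[Informal version of Theorem \ref{T:main}]
Let $a=a_n\in(0,1)$ be any sequence. Around the point where the rough-smooth boundary meets the diagonal, the rescaled backbone converges uniformly on compact sets to the Airy line ensemble if and only if $na(1-a)^2\to\infty$.
\end{customthm}

As $a\to0$, the product $na$ is the width of the rough region in lattice units. As $a\to1$, the product $n(1-a)^2$ is the diameter of the smooth region in units of its correlation length. The divergence in Theorem 1 may be arbitrarily slow, so the proof cannot lose any factor of $\log n$.

Our second theorem concerns fixed weights. The backtracks of the last paths were bounded by $O(n^{1/4}\log^2n)$ in \cite{CDF26}, where a polylogarithmic bound was predicted. We find their size in the Airy window.

\begin{customthm}{2}[Informal version of Theorem \ref{T:fixed}]
Fix $a\in(0,1)$. Then Conjecture 2.3 of \cite{CDF26} holds. In a compact Airy window, the largest horizontal backtrack of each of the last paths is $(C_a+o(1))\log n$, with $C_a$ explicit.
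\end{customthm}

Theorem 1 numbers the paths by their order in the window, whereas the conjecture numbers them by their starting points. For fixed $a$ we match the two numberings using \cite{CDF26}. We do not prove that they match when $a$ varies with $n$.

\subsection{Previous work on the model}
The Airy kernel was found at this boundary in \cite{CJ16}, and in averaged height differences in \cite{BCJ18}. A different family of boundary paths was introduced in \cite{BCJ22}. Johansson and Mason \cite{JM23} proved that the last of those paths converges to the Airy process, in finite dimensional distributions, when $a\sim n^{-1+\gamma}$ with $\gamma>0$ small. They also found a discrete Bessel limit when $na$ converges. At the other end, Bain \cite{Bai22} computed local correlations when the smooth region is comparable to its correlation length. Near-critical dimers are related to the sine-Gordon field \cite{Mas22,BMR26} and to drifted loop-erased walks \cite{BH22}.

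We borrow several ideas. The forest description, and the use of Wilson's algorithm off the backbone, come from \cite{CDF26}. Our expansion of the law of the forest rests on Fomin's identity \cite{Fom01}. Lemma \ref{L:short} adapts the finiteness argument of \cite{ABNW99,Sch00}. Doob transforms of Temperleyan weights appear in \cite{BH22,Rey24}. Contour integrals for the inverse Kasteleyn matrix are due to \cite{CJ16,DK21,BB23,BdT24}. Section \ref{S:kernel} derives a version modelled on the spectral curve formula of \cite{BdT24}, in a form that can be estimated uniformly in $a$.

\subsection{Outline of the paper}
Section \ref{S:defs} states the results precisely. Section \ref{S:sketch} sketches the proof and states two auxiliary theorems. Sections \ref{S:tools}--\ref{S:ends} are probabilistic. All contour integrals are postponed to Section \ref{S:kernel}, which does not depend on the results of those sections.

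\section{Definitions and main results}\label{S:defs}

\subsection{The two-periodic Aztec diamond}
Let $n=2m=4M$ with $M\in\mathbb N$. The Aztec diamond graph has vertices $(i,j)\in\Z^2\cap[-n,n]^2$ with $i+j$ odd, and edges in the directions $(\pm1,\pm1)$. An \emph{$a$-face} is a point $(i,j)$ with $i,j$ odd and $i+j\equiv2\bmod4$. Edges bordering an $a$-face have weight $a\in(0,1)$, and the others have weight $1$. We sample a dimer configuration with probability proportional to its weight. A vertex is \emph{south} if it lies directly below an $a$-face, \emph{north} if it lies directly above one, and \emph{black} otherwise. Put
\[
c=\frac a{1+a^2},\qquad\delta=\sqrt{1-2c}=\frac{1-a}{\sqrt{1+a^2}},\qquad\rho_0=\log\frac{1+\delta}{1-\delta}.
\]
Then $\cosh\rho_0=1/c-1$, $\sinh\rho_0=\delta/c$ and $\rho_0\ge2\delta$.

\subsection{Temperley's bijection}
We index south vertices by $\Z^2$. The point $v=(s,z)$ stands for the vertex $(2\sx+1,2\sy)$, where $\sx=s+z$ and $\sy=z-s$. A \emph{column} is a line on which $s$ is constant. Let
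\[
\bar V=\{-m-1\le\sx\le m,\ |\sy|\le m\},\qquad V=\{-m\le\sx\le m-1,\ |\sy|\le m\}.
\]
The \emph{sources} are the $n$ vertices of $V$ with $|\sy|=m$. The \emph{sinks} are the $n+1$ vertices of $\bar V\setminus V$; the two with $|\sy|=m$ are \emph{corners}. Black vertices are the midpoints of the nearest-neighbour edges of $\bar V$. For $v\in V$, put $F(v)=w$ if $v$ is matched to the midpoint of $vw$. The edges $v\to F(v)$ form the \emph{south forest} $F=F_n$. Its \emph{backbone} $\cS$ is the union of the $n$ paths from the sources to the sinks.

The \emph{south walk} on $\Z^2$ has the nearest-neighbour kernel
\[
p(v,w)=\tfrac c2\,a^{\sy(w)-\sy(v)}.
\]
We use three facts from \cite[Lemma 4.2, Proposition 4.4, Corollary 4.9, Lemma 4.10]{CDF26}.
\begin{enumerate}[label=(F\arabic*)]
\item The forest $F$ has no cycles and determines the dimer configuration. Its probability is proportional to $\prod_{v\in V}p(v,F(v))$.
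\item Whether a spanning forest rooted at the sinks comes from a dimer configuration depends only on its backbone. Given $\cS$, the rest of $F$ is therefore produced by Wilson's algorithm \cite{Wil96} for the south walk, rooted at $\cS\cup(\Z^2\setminus V)$.
\item Every non-corner sink is the end of a backbone path. Either exactly two backbone paths coalesce, or they are all disjoint and one ends at a corner.
\end{enumerate}
The \emph{junction} $\jj$ is the coalescence point in the first case of (F3), and that corner in the second. Let $\cS_1^-,\dots,\cS_m^-$ be the paths from the bottom side, from left to right. Let $I$ be the number of them that end on the left side.

\subsection{Main results}
Define
\[
\sigma=\Big(\frac{nc(1+c)}{8\delta}\Big)^{1/3},\qquad\tau=\frac{2\sigma^2\delta}c,\qquad L=\sigma\delta,\qquad\ell=\frac1{c\delta}.
\]
Note that $L^3\asymp na(1-a)^2$. The rescaled position of $v=(s,z)$ is
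\[
\hat v=(\hat s,\hat z)=\big(s/\tau,\ (z+M\delta)/\sigma\big).
\]
For fixed $a$ this is the scaling of \cite{CDF26}, in whose notation $2\tau=2^{1/3}\lambda_2n^{2/3}$ and $4\sigma=2^{5/3}\lambda_1n^{1/3}$.

Let $\cA_1>\cA_2>\cdots$ be the stationary Airy line ensemble \cite{PS02,CH14}, and put $\cP_i(t)=\cA_i(t)-t^2$. At any finite set of times, the points $(t,\cP_i(t))$ form a determinantal process with kernel $\mathsf A=\tilde{\mathsf A}-\mathsf g$. Here
\begin{align}
\tilde{\mathsf A}(t,x;t',x')&=\frac1{(2\pi\ii)^2}\int_{-\kappa+\ii\R}dq\int_{\kappa+\ii\R}\frac{dq'}{q'-q}\,\frac{e^{-q^3/3+tq^2+xq}}{e^{-q'^3/3+t'q'^2+x'q'}},\label{E:airy}\\
\mathsf g(t,x;t',x')&=\mathbf 1(t>t')\,\frac{e^{-(x-x')^2/(4(t-t'))}}{\sqrt{4\pi(t-t')}},\notag
\end{align}
and $\kappa>|t|\vee|t'|$. Writing $1/(q'-q)=\int_0^\infty e^{\lambda(q-q')}d\lambda$ recovers the usual extended Airy kernel, up to conjugation and transposition.

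\begin{thm}\label{T:main}
Let $a=a_n\in(0,1)$, and suppose that $L\to\infty$. The forests $F_n$ can be coupled with $\cP$ so that the following holds for all $T,\eps>0$ and $k\in\mathbb N$. With probability $1-o(1)$, the backbone contains disjoint directed paths $\gamma_1,\dots,\gamma_k$ in $\{|\hat s|\le T+1\}$ such that:
\begin{enumerate}[label=\rm(\roman*)]
\item $\gamma_i$ runs from $\{\hat s>T\}$ to $\{\hat s<-T\}$, and $|\hat z-\cP_i(\hat s)|\le\eps$ at each of its vertices;
\item every backbone vertex with $|\hat s|\le T$ and $\cP_{k+1}(\hat s)+\eps\le\hat z\le1/\eps$ lies on one of these paths;
\item $s(w)-s(v)\le\ell\log L$ whenever $v$ precedes $w$ on $\gamma_i$.
\end{enumerate}
Conversely, if $L\not\to\infty$, then no coupling satisfies {\rm(i)} and {\rm(ii)} for all $T,\eps,k$.
\end{thm}

We call the $\gamma_i$ \emph{strands}. To state the second result, view the backbone paths as curves in $[-n-1,n+1]^2$. Let $\Meso$ be the rectangle centred at $-\frac{n\delta}2(1,1)$, with half-length $n^{3/4}$ in the direction $(1,-1)$ and half-width $n^{1/2}$. As in \cite{CDF26}, let $\cA_i^{n,+}(t)$ and $\cA_i^{n,-}(t)$ be the supremum and infimum of the $x$ for which
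\begin{equation}\label{E:line}
-\tfrac{n\delta}2(1,1)+2\tau t\,(1,-1)+4\sigma(x-t^2)\,(1,0)\in\cS^-_{I+1-i}\cap\Meso.
\end{equation}

\begin{thm}\label{T:fixed}
Fix $a\in(0,1)$, $i\in\mathbb N$ and $T>0$.
\begin{enumerate}[label=\arabic*.]
\item In the coupling above, $\sup_{|t|\le T}|\cA_i^{n,\pm}(t)-\cA_i(t)|\to0$ in probability.
\item Let $b_n$ be the maximum of $2(\sx(w)-\sx(v))$ over vertices $v,w$ in $\Meso\cap\{|\hat s|\le T\}$ such that $v$ precedes $w$ on $\cS^-_{I+1-i}$. Then $b_n/\log n\to4/(3\rho_0)$ in probability.
\end{enumerate}
\end{thm}

The quantity $2(\sx(w)-\sx(v))$ is the horizontal backtrack bounded in \cite[Theorem 3.3]{CDF26}.

\section{Proof sketch and some auxiliary results}\label{S:sketch}

We use neither the height function nor a Gibbs property for the paths. Instead we expand the law of the forest in terms of independent copies of a second walk. The \emph{edge walk} has the nearest-neighbour kernel
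\[
p^*(v,w)=\tfrac c2\,e^{-\rho_0(s(w)-s(v))}.
\]
It drifts along the boundary in the direction $-s$, at speed $\delta$.

Fix $T\ge4$ and let $\Lambda_T=\{v:|\hat s|,|\hat z|\le T\}$. Let $\Lambda^\circ$ consist of the vertices whose four neighbours lie in $\Lambda_T$, and put $\partial=\Lambda_T\setminus\Lambda^\circ$. For $b\in\Lambda_T$, let $e^+(b)$ be the probability that the edge walk from $b$ never returns to $\Lambda_T$. Define $e^-(b)$ in the same way for the reversed walk, whose kernel is the transpose of $p^*$. Both functions vanish off $\partial$. Put $\capa=\sum_be^-(b)$.

Let $\omega_1,\omega_2,\dots$ be independent edge walks, started from $e^-/\capa$ and stopped at their last visits to $\Lambda_T$. Write $\omega^-$ and $\omega^+$ for the first and last vertices of $\omega$, and $\LE(\omega)$ for its loop erasure. Let
\[
\Av_k=\{\omega_j\cap\LE(\omega_i)=\emptyset\text{ for all }i<j\le k\}.
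\]
On $\Av_k$, build a forest $F^{(k)}$ on $\Z^2$ from the paths $\LE(\omega_1),\dots,\LE(\omega_k)$. Complete it by Wilson's algorithm for the south walk, rooted at these paths and at infinity \cite{BLPS01}.

\begin{thm}\label{T:compare}
Suppose that $L\to\infty$. There are constants $C_k=C_k(T)$ with $\sum_kC_k<\infty$ such that, for large $n$ and every event $E$ determined by the restriction of a forest to $\Lambda^\circ$,
\[
\P(F\in E)\le\sum_{k\ge0}C_k\,\P(\Av_k,\ F^{(k)}\in E).
\]
\end{thm}

Any property that holds with high probability for each $F^{(k)}$ thus passes to $F$. This gives tightness and the backtrack estimates. Theorem \ref{T:compare} comes from an exact signed expansion, which also identifies the limit.

It remains to show that the backbone has no other pieces in the window. Such a piece would drift south and merge into a strand, creating a junction. The next identity shows that the junction is far away.

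\begin{thm}\label{T:junction}
For all $n$ and $a$, and all $\lambda,\mu\in\R$ with $(e^{-\mu}+a^2e^\mu)\cosh\lambda=1+a^2$,
\[
\E\,e^{\lambda\sx(\jj)+\mu\sy(\jj)}=(\cosh\lambda)^{n/2}.
\]
\end{thm}

\section{Basic tools}\label{S:tools}

Until Section \ref{S:converse} we assume that $L\to\infty$ and that $n$ is large. Constants $C,c_1>0$ may depend on $T$ and on test functions, but not on $a$ or $n$. We will use the relations
\begin{equation}\label{E:scales}
\tau=2L^2\ell=2L\sigma/c,\qquad M\delta=\tau L/(1+c),\qquad M\delta^2\ge L^3.
\end{equation}
In particular $L\le\sigma\ll\tau\ll M\delta$, and $\Lambda_T\subset V$. We also write $\delta'=(1-a^2)/(1+a^2)$, which lies in $[\delta,\sqrt2\delta]$.

\subsection{Kernel estimates}
Let $G=(1-p)^{-1}$. For a kernel $A$, put $A^*(v,w)=A(v,w)h(w)/h(v)$ with $h=a^{-\sy}e^{-\rho_0s}$. This agrees with the definition of $p^*$. Suppose that $\ff$ assigns a neighbour to each vertex of $\Lambda^\circ$. Put $p(\ff)=\prod_vp(v,\ff(v))$, and let $p_\ff$ be the kernel that follows $\ff$ on $\Lambda^\circ$ and equals $p$ elsewhere.

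\begin{prop}\label{P:kernel}
There is a kernel $B$ on $\Z^2\times\Z^2$ with $pB=Bp=B$ such that, for every $T$,
\begin{gather}
\P(F|_{\Lambda^\circ}=\ff)=p(\ff)\det\big(1+(p-p_\ff)(G-B)\big)_{\Lambda^\circ\times\Lambda^\circ},\label{E:det}\\
\sup_{v,w\in\Lambda_T}|L\,B^*(v,w)-\tilde{\mathsf A}(\hat v;\hat w)|\to0.\label{E:limit}
\end{gather}
\end{prop}

Proposition \ref{P:kernel} and Theorem \ref{T:junction} are proved in Section \ref{S:kernel}.

\begin{cor}\label{C:junction}
We have $\P(\jj\in\Lambda_T)\to0$.
\end{cor}

\begin{proof}
Take $\lambda=-\delta/6$. The constraint in Theorem \ref{T:junction} reads $\cosh\mu-\delta'\sinh\mu=1/\cosh\lambda$. Its left side is $1$ at $\mu=0$. At $\mu=\delta/18$ it is at most $1+\mu^2-\delta\mu<1-\lambda^2/2\le1/\cosh\lambda$. So there is a solution $\mu\in(0,\delta/18)$.

On $\Lambda_T$ both $\sx$ and $\sy$ equal $-M\delta(1+o(1))$, so $\lambda\sx+\mu\sy\ge(1/9-o(1))M\delta^2$. Also $(\cosh\lambda)^{n/2}\le e^{M\delta^2/36}$. Now apply Markov's inequality and \eqref{E:scales}.
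\end{proof}

\subsection{Random walk and spanning tree estimates}
The edge walk $Y$ has the following properties, as does its reversal after a reflection.
\begin{enumerate}[label=(W\arabic*)]
\item The process $t\mapsto\hat Y_{\lfloor t\tau/\delta\rfloor}-\hat Y_0$ converges in law, locally uniformly, to $(-t,W_t)$. Here $W$ is a Brownian motion of variance $2$.
\item The probability that $s(Y)$ ever exceeds $s(Y_0)$ by $j$ is at most $e^{-2\rho_0j}$.
\item The expected time spent in any one column is at most $1/\delta$.
\end{enumerate}
For (W1), the $z$-steps are bounded and centred with variance $c$, and $c\tau/\delta=2\sigma^2\to\infty$. The $s$-steps have mean $-\delta$ and variance at most $1$, and $\tau/\delta=o(\tau^2)$. For (W2), note that $e^{2\rho_0s(Y)}$ is a martingale. Property (W3) holds for any lazy nearest-neighbour walk on $\Z$ with drift $-\delta$.

Given a sequence $\eps_n\to0$, call a lattice path \emph{$N$-regular} if:
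\begin{enumerate}[label=(R\arabic*)]
\item $s(w)-s(v)\le\ell\log L$ whenever $v$ precedes $w$;
\item $|\hat z-g(\hat s)|\le\eps_n$ along the path, for some $g:\R\to[-N,N]$ with $|g(t)-g(t')|\le N|t-t'|^{1/3}$.
\end{enumerate}
Both properties pass to loop erasures. Let $\First(\gamma)$ be the set of vertices at which $\gamma$ first visits a column.

\begin{lem}\label{L:regular}
The sequence $\eps_n$ can be chosen so that
\[
\lim_{N\to\infty}\liminf_{n\to\infty}\P(\omega_1\text{ is $N$-regular})=1.
\]
Moreover, if $\phi$ is continuous and supported in $(-T,T)^2$, then
\[
\frac\delta\tau\sum_j\phi(\hat\omega_1(j))-\frac1\tau\sum_{v\in\First(\LE(\omega_1))}\phi(\hat v)\to0\quad\text{in probability.}
\]
\end{lem}

\begin{proof}
By (W1), we can couple the unstopped walk with $W$ so that it stays within $o(1)$ of $\hat Y_0+(-t,W_t)$ for $t\le2T+1$, with probability $1-o(1)$. By (W2), with probability $1-o(1)$ it does not return to $\Lambda_T$ afterwards. This gives (R2).

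For (R1), mark every $\lfloor\ell\rfloor$-th column. Only $O(L^2)$ marked columns are relevant. If (R1) fails, then after the walk is first at or to the left of some marked column, $s$ increases by at least $\ell(\log L-1)$. Since $\rho_0\ell\ge4$, (W2) bounds the probability by $CL^2e^{-8\log L}$.

Finally, $\LE(\omega_1)$ consists of points of $\omega_1$ and visits every column between its endpoints. Hence both sums are within $o(1)$ of $\int_0^\infty\phi(\hat Y_0+(-t,W_t))\,dt$.
\end{proof}

Put $D=\lceil\ell L^{3/2}\rceil$, so that $\ell\log L\ll D\ll\tau$. Call a path \emph{short} if its $s$-coordinates differ by at most $D$, and its $z$-coordinate never exceeds the initial value by more than $\sigma/2$.

\begin{lem}\label{L:short}
Let $\mathcal R\subset\Z^2$, and suppose that each of its vertices is connected within $\mathcal R$ to a vertex outside $\Lambda^\circ$. Run Wilson's algorithm for the south walk, rooted at $\mathcal R$ and infinity. With probability $1-o(1)$, uniformly in $\mathcal R$, every directed forest path in $\Lambda_{T-1}$ that avoids $\mathcal R$, except perhaps at its last vertex, is short.
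\end{lem}

\begin{proof}
Distances are in $\ell^\infty$. Let $J\ge0$ be maximal with $2^J\le1/\delta$. For $0\le j<J$ put $r_j=\lceil\sqrt L\rceil(J-j)2^j$. Then $\sum r_j\le C\sqrt L/\delta$, which is both $o(\sigma)$ and $o(D)$. For $0\le j\le J$, let $Z_j$ be the set of points of $2^j\Z^2$ within distance $3(r_0+\dots+r_{j-1})$ of $\Lambda_{T-1}$. Then $Z_j\subset\Lambda_{T-1/2}$ and $|Z_j|\le C4^{J-j}L^3/c$.

\emph{The coarsest net.} The forest path from a point of $Z_J$ is the loop erasure of a stopped south walk $X$. We exclude two events for $X$.

The first is that $z$ increases by $\sigma/4$ after a time at which $|\hat z|\le T$. This requires an upcrossing of one of $O(1)$ fixed intervals of length $\lfloor\sigma/10\rfloor$. Since $a^{-2z}$ is a martingale, it has probability at most $Ca^{\sigma/6}\le Cc\,e^{-L/6}$. Here we used $a\le2c$ and $a\le e^{-\delta}$.

The second is that $|s-s(X_0)|>D/4$ at a time when $\hat z\ge-T$. Put $\varphi(\lambda)=\cosh\lambda+\delta'\sinh\lambda$. Then
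\[
\varphi(\pm\delta/8)\le1+0.19\,\delta^2,\qquad\varphi(-\delta/2)\le1-0.37\,\delta^2.
\]
One step multiplies the mean of $\exp(\pm\delta s/8+\delta z/2)$ by $\frac12(\varphi(\pm\delta/8)+\varphi(-\delta/2))$, so these are supermartingales. The second event thus has probability at most $2\exp(TL-L^{3/2}/(32c))$.

Both bounds are $o(c/L^3)$. With probability $1-o(1)$, neither event occurs for any point of $Z_J$.

\emph{The finer nets.} If $J=0$ we are done. Otherwise $\delta\le1/2$ and $c\ge3/8$. Let $\mathcal T_j$ be the union of $\mathcal R$ and the forest paths from $Z_j\cup\dots\cup Z_J$. Condition on $\mathcal T_{j+1}$ and run a south walk from $v\in Z_j$. While it is within $r_j$ of $v$, it is within $2^j$ of a point of $Z_{j+1}$. That point is connected in $\mathcal T_{j+1}$ to a vertex outside $\Lambda^\circ$.

With probability at least $c_1$, simple random walk makes a circuit around the box of radius $2^j$ about its starting point, within $100\cdot4^j$ steps and before moving a distance $10\cdot2^j$. On such paths the density of the south walk is $(1-\delta^2)^{\text{steps}}a^{\Delta\sy}$, which is bounded below because $2^j\le1/\delta$. The circuit must hit $\mathcal T_{j+1}$. Iterating, the walk travels a distance $r_j$ without hitting $\mathcal T_{j+1}$ with probability at most $Ce^{-c_1(J-j)\sqrt L}$. The sum of these bounds over $v\in Z_j$ and $j<J$ is $o(1)$.

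Therefore, with probability $1-o(1)$, the path from every vertex of $Z_0=\Lambda_{T-1}$ reaches $\mathcal T_J$ within distance $2\sum r_j$. There it either stops in $\mathcal R$ or follows the path from a point of $Z_J$. The lemma follows.
\end{proof}

\section{Comparison with independent loop-erased walks}\label{S:compare}

We first write $B^*$ in terms of charges on $\partial$.

\begin{lem}\label{L:charges}
On $\Lambda_T\times\Lambda_T$ we have $B^*=G^*\cK G^*$, where
\[
\cK(b',b)=\frac{e^+(b')\,\hat B(b',b)\,e^-(b)}{\capa}\qquad\text{and}\qquad|\hat B|\le C.
\]
\end{lem}

\begin{proof}
Let $\mathsf r$ be the first return time of $Y$ to $\Lambda_T$, and put $p_T(b,b')=\P_b(\mathsf r<\infty,\ Y_{\mathsf r}=b')$. The restriction of $G^*$ to $\Lambda_T$ is $(1-p_T)^{-1}$, so we take $\cK=(1-p_T)B^*(1-p_T)$.

Let $\Phi$ be $p^*$-harmonic, and let $\mathsf e$ be the exit time from $\Lambda_{T+1}$. Optional stopping at $\mathsf r\wedge\mathsf e$ gives
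\[
(1-p_T)\Phi(b)=\E_b\big[\Phi(Y_{\mathsf e})-\Phi(Y_{\mathsf r})\mathbf 1(\mathsf r<\infty);\ \mathsf e<\mathsf r\big].
\]
By (W1) and (W2), a walk that has just left $\Lambda_{T+1}$ avoids $\Lambda_T$ forever with probability at least $c_1$. Hence $\P_b(\mathsf e<\mathsf r)\le Ce^+(b)$, and
\[
|(1-p_T)\Phi(b)|\le Ce^+(b)\sup_{\Lambda_{T+2}}|\Phi|.
\]
Apply this in the first variable of $B^*$, and its analogue for the reversed walk in the second. By \eqref{E:limit}, we get $|\cK(b',b)|\le CL^{-1}e^+(b')e^-(b)$.

It remains to show that $\capa\le CL$. The sum $\sum_be^-(b)G^*(b,w)$ is the probability that the reversed walk from $w$ hits $\Lambda_T$, so it is at most $1$. Sum this over $w\in\Lambda_{T+1}$. By (W1), a walk from $\Lambda_T$ spends expected time at least $c_1\tau/\delta$ in $\Lambda_{T+1}$. So $\capa\cdot\tau/\delta\le C\tau\sigma$.
\end{proof}

Let $U$ be a matrix supported on $\Lambda^\circ\times\Lambda_T$ with $1+UG^*$ invertible. Put
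\[
G_U=(1-p^*+U)^{-1}=G^*-G^*(1+UG^*)^{-1}UG^*.
\]
Lemma \ref{L:charges} and the identity $\det(1+XY)=\det(1+YX)$ give
\begin{equation}\label{E:ratio}
\frac{\det(1+U(G^*-B^*))}{\det(1+UG^*)}=\det\big(1+\cK(G_U-G^*)\big).
\end{equation}
The Fredholm expansion of the right side is
\begin{equation}\label{E:fredholm}
\sum_{k,j\ge0}\frac{(-1)^j}{k!\,j!}\sum_{\mathbf b,\mathbf b'\in\partial^{k+j}}\det[\cK(b_i',b_l)]_{i,l}\prod_{i\le k}G_U(b_i,b_i')\prod_{i>k}G^*(b_i,b_i').
\end{equation}
The determinant is antisymmetric in $b_1',\dots,b_k'$, so only the antisymmetrization of the first product matters. Fomin's identity \cite[Theorem 6.1]{Fom01} says the following. For the Green's function of any transient weighted network, that product has the same antisymmetrization as the total weight of the families of walks $\omega_i:b_i\to b_i'$, $i\le k$, that satisfy $\Av_k$.

Write $\mathrm{Det}_r=\det[\hat B(\omega_i^+,\omega_l^-)]_{i,l\le r}$.

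\begin{prop}\label{P:expansion}
For every function $\Xi$ of the restriction of a forest to $\Lambda^\circ$,
\[
\E\,\Xi(F)=\sum_{k,j\ge0}\frac{(-1)^j}{k!\,j!}\,\E\big[\mathrm{Det}_{k+j}\,\mathbf 1_{\Av_k}\,\Xi(F^{(k)})\big].
\]
\end{prop}

\begin{proof}
We may take $\Xi=\mathbf 1(F|_{\Lambda^\circ}=\ff)$. Both sides vanish if $\ff$ has a cycle, so assume that it has none.

First kill all walks outside a large finite box. Write $\Delta=1-p$ and $\Delta_\ff=1-p_\ff$. Let $\gamma$ be a family of $k$ disjoint self-avoiding paths with endpoints in $\partial$. A superscript $\gamma$ means that the rows and columns of its vertices are deleted. The families of walks that satisfy $\Av_k$ and have loop erasures $\gamma$ have total $p$-weight $p(\gamma)\det\Delta^\gamma/\det\Delta$; see \cite[Chapter 9]{LL10}. The same formula holds for $p_\ff$.

By the matrix-tree theorem, Wilson's algorithm rooted at $\gamma$ agrees with $\ff$ on $\Lambda^\circ\setminus\gamma$ with probability $p(\ff|_{\Lambda^\circ\setminus\gamma})\det\Delta_\ff^\gamma/\det\Delta^\gamma$. Therefore
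\begin{equation}\label{E:forced}
p(\ff)\frac{\det\Delta_\ff}{\det\Delta}\cdot p_\ff(\gamma)\frac{\det\Delta_\ff^\gamma}{\det\Delta_\ff}
=p(\gamma)\frac{\det\Delta^\gamma}{\det\Delta}\cdot\P\big(F^{(k)}|_{\Lambda^\circ}=\ff\mid\gamma\big).
\end{equation}
Indeed, both sides vanish unless $\gamma$ follows $\ff$ on $\Lambda^\circ$. In that case $p(\ff)p_\ff(\gamma)=p(\gamma)p(\ff|_{\Lambda^\circ\setminus\gamma})$, because the paths end outside $\Lambda^\circ$.

Sum \eqref{E:forced} over $\gamma$ with given endpoints, let the box increase to $\Z^2$, and conjugate by $h$. With $U=(p-p_\ff)^*$, the ratio $\det\Delta_\ff/\det\Delta$ becomes $\det(1+UG^*)$. By Fomin's identity for $p_\ff$, the expression $p(\ff)\det(1+UG^*)\prod_{i\le k}G_U(b_i,b_i')$ has the same antisymmetrization as
\[
\sum_{\omega_i:b_i\to b_i'}\mathbf 1_{\Av_k}\prod_{i\le k}p^*(\omega_i)\;\P\big(F^{(k)}|_{\Lambda^\circ}=\ff\mid\omega_1,\dots,\omega_k\big).
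\]
Insert this into \eqref{E:det}, \eqref{E:ratio} and \eqref{E:fredholm}. The claim follows, since $\omega_i$ equals a given path $\omega$ with probability $e^-(\omega^-)p^*(\omega)e^+(\omega^+)/\capa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:compare}]
By Hadamard's inequality, $|\mathrm{Det}_r|\le(C\sqrt r)^r$. Take
\[
C_k=\sum_{j\ge0}\frac{(C\sqrt{k+j})^{k+j}}{k!\,j!}.
\]
Then $\sum_kC_k=\sum_r(2C\sqrt r)^r/r!<\infty$.
\end{proof}

\section{Convergence of the backbone to the Airy line ensemble}\label{S:convergence}

Let $\Good(T,N)$ be the event that there are at most $N$ disjoint self-avoiding lattice paths $\gamma_i$, called \emph{witnesses}, with these properties:
\begin{itemize}
\item each is $N$-regular, has both endpoints in $\partial$, and follows the forest at each of its vertices in $\Lambda^\circ$;
\item every forest path in $\Lambda_{T-1}$ that avoids the witnesses, except perhaps at its last vertex, is short.
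\end{itemize}
This event depends only on the forest on $\Lambda^\circ$. By Lemmas \ref{L:regular} and \ref{L:short}, the paths $\LE(\omega_i)$ are witnesses for $F^{(k)}$, except on an event whose probability vanishes as $n\to\infty$ and then $N\to\infty$. Theorem \ref{T:compare} gives
\begin{equation}\label{E:good}
\lim_{N\to\infty}\liminf_{n\to\infty}\P(F\in\Good(T,N))=1.
\end{equation}

To read off the witnesses from the forest, call $v$ a \emph{front vertex} if some forest path runs from the column $s(v)+2D$ to $v$, with all vertices other than $v$ in
\[
\{s(v)<s\le s(v)+2D,\ |z-z(v)|\le\sigma\}.
\]

\begin{lem}\label{L:front}
Fix $N$ and let $n$ be large. For any witnesses of $\Good(T,N)$, the front vertices in $\Lambda_{T-3}$ are exactly the vertices of $\bigcup_i\First(\gamma_i)$ in $\Lambda_{T-3}$.
\end{lem}

\begin{proof}
Let $v$ be a front vertex. The path defining it is not short, so it joins some $\gamma_i$ at a vertex $w$ with $s(w)\ge s(v)+D$. By (R1), $\gamma_i$ has not visited the column of $v$ before $w$. Thus $v\in\First(\gamma_i)$.

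Conversely, let $v\in\First(\gamma_i)\cap\Lambda_{T-3}$. The first vertex of $\gamma_i$ lies in $\partial$. By (R1) and (R2), it therefore has $s>s(v)+2D$. Take the portion of $\gamma_i$ from its last visit to the column $s(v)+2D$ before $v$. By (R2), this portion shows that $v$ is a front vertex.
\end{proof}

Define random measures on $\R^2$ by
\[
\nu_n(\phi)=\frac1\tau\sum_{v\text{ front}}\phi(\hat v),\qquad\nu(\phi)=\sum_i\int\phi(t,\cP_i(t))\,dt.
\]

\begin{prop}\label{P:measure}
The measures $\nu_n$ converge in law to $\nu$ in the vague topology.
\end{prop}

\begin{proof}
Fix a continuous $\phi\ge0$ with compact support, and choose $T$ so that the support lies in $(-T+3,T-3)^2$. It suffices to prove that $\E e^{-\lambda\nu_n(\phi)}\to\E e^{-\lambda\nu(\phi)}$ for all small $\lambda>0$.

Let $U$ be the diagonal matrix with entries $U(v)=\lambda\delta\phi(\hat v)/\tau$. Put $\mathsf w(\omega)=\prod_j(1+U(\omega(j)))^{-1}$. Then $G_U(b,b')$ is the sum of $p^*(\omega)\mathsf w(\omega)$ over walks from $b$ to $b'$.

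Apply Proposition \ref{P:expansion} to $\Xi=e^{-\lambda\nu_n(\phi)}$. For each fixed $k$, Lemmas \ref{L:regular}, \ref{L:short} and \ref{L:front} show that $\mathbf 1_{\Av_k}(\Xi(F^{(k)})-\prod_{i\le k}\mathsf w(\omega_i))\to0$ in probability. By Hadamard's bound, replacing $\Xi(F^{(k)})$ by this product changes the series by $o(1)$. Fomin's identity for the weights $p^*(v,w)/(1+U(v))$ then removes the indicator of $\Av_k$. What remains is \eqref{E:fredholm}, so
\begin{equation}\label{E:laplace}
\E e^{-\lambda\nu_n(\phi)}=\frac{\det(1+U(G^*-B^*))}{\det(1+UG^*)}+o(1).
\end{equation}
The logarithm of the ratio is
\[
\sum_{r\ge1}\frac{(-1)^{r+1}}r\Big(\tr\big((G^*-B^*)U\big)^r-\tr(G^*U)^r\Big).
\]
By (W3), the operator $G^*U$ has norm at most $C\lambda$ on $\ell^\infty$. By \eqref{E:limit},
\[
B^*(v,w)U(w)=\frac{\lambda\phi(\hat w)}{\tau\sigma}\big(\tilde{\mathsf A}(\hat v;\hat w)+o(1)\big)
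\]
uniformly on $\Lambda_T$. Every word in the $r$-th term contains a factor $B^*U$, so that term is at most $(C\lambda)^r$ in absolute value.

By (W1) and (W2), the operator $G^*U$ applied to a continuous function of $\hat v$ converges uniformly on $\Lambda_T$ to $\lambda\mathsf g\phi$ applied to that function. Hence each word converges to the corresponding cyclic integral. Cyclic integrals involving only $\mathsf g$ vanish. For small $\lambda$, the logarithm therefore converges to
\begin{equation}\label{E:cumulants}
-\sum_{r\ge1}\frac{\lambda^r}r\int_{(\R^2)^r}\prod_{i=1}^r\mathsf A(u_i;u_{i+1})\phi(u_i)\,du,\qquad u_{r+1}=u_1.
\end{equation}
On the other hand, $r$ times are distinct almost everywhere, so
\[
\E\,\nu(\phi)^r=\int\det[\mathsf A(u_i;u_j)]\prod_i\phi(u_i)\,du.
\]
Decomposing permutations into cycles shows that \eqref{E:cumulants} is the cumulant series of $\log\E e^{-\lambda\nu(\phi)}$. It has a positive radius of convergence, which completes the proof.
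\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main} when $L\to\infty$]
Couple the forests with $\cP$ so that $\nu_n\to\nu$ almost surely. Write $T_0$ for the parameter $T$ in the theorem, and fix $\eta>0$. Choose $T\ge T_0+1/\eps+5$ so that, with probability at least $1-\eta$,
\begin{equation}\label{E:confined}
|\cP_j(t)|\le T-5\qquad\text{for all }j\le k+1\text{ and }|t|\le T_0+1.
\end{equation}
Let $E_n$ be the event that $\Good(T,N)$ holds, that $\jj\notin\Lambda_T$, and that every forest path in $\Lambda_{T-1}$ avoiding $\cS$, except perhaps at its last vertex, is short. By \eqref{E:good}, Corollary \ref{C:junction}, (F2) and Lemma \ref{L:short}, we can choose $N$ so that $\P(E_n)\ge1-\eta$ for large $n$.

Fix an outcome for which $\nu_n\to\nu$ and \eqref{E:confined} holds. We claim that (i)--(iii) hold for all large $n$ for which $E_n$ occurs. By Fatou's lemma, this proves the theorem.

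It is enough to verify the claim along a further subsequence of any sequence of such $n$. We may thus assume that the number of witnesses is constant and that their rescaled endpoints converge. We may also assume that the functions in (R2) converge locally uniformly. By (R1), the witness $\gamma_i$ then converges to the graph of a continuous function $g_i$ on an interval $J_i$. This graph ends on the boundary of $[-T,T]^2$. By Lemma \ref{L:front},
\[
\nu(\phi)=\sum_i\int_{J_i}\phi(t,g_i(t))\,dt
\]
for all continuous $\phi$ supported in $O=(-T+3,T-3)^2$.

Comparing supports, the graphs of the $g_i$ and of the $\cP_j$ have the same union in $O$. The curves $\cP_j$ are disjoint, and only finitely many meet $O$. So for $j\le k+1$, a graph that meets $\cP_j$ at a time in $[-T_0-1,T_0+1]$ follows it throughout that interval. Comparing masses, exactly one graph does so; label it $g_j$. For some $\eta'>0$, no other graph meets
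\[
\mathcal O=\{(t,x):|t|\le T_0+1,\ \cP_{k+1}(t)-\eta'\le x\le T-4\}.
\]

Let $\gamma_j'$ be the portion of $\gamma_j$ between its first visits to the columns $\pm\lceil(T_0+\frac12)\tau\rceil$. Just before this portion, $\gamma_j$ contains a forest path in $\Lambda_{T-1}$ that is not short and hence meets $\cS$. So $\gamma_j'\subset\cS$. The paths $\gamma_1',\dots,\gamma_k'$ satisfy (i) and (iii).

Let $v$ be a backbone vertex as in (ii). Follow the forest from $v$ until it meets a witness or is about to leave $\Lambda_{T-1}$. This path is short. By planarity, it cannot pass below $\gamma_{k+1}'$ without meeting it. It therefore stays in $\mathcal O$ and ends at a vertex $w$ of some $\gamma_j'$ with $j\le k+1$. If $w\ne v$, then two backbone edges enter $w$, so $w=\jj$. This is excluded on $E_n$. Thus $v\in\gamma_j'$, and $j\le k$ because $\hat z(v)\ge\cP_{k+1}(\hat s(v))+\eps$.
\end{proof}

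\section{Fixed weights and the converse}\label{S:ends}

\subsection{Fixed weights}
In this subsection $a$ is fixed. For a path $\gamma$ and $T_0>0$, let $b(\gamma)$ be the maximum of $\sx(w)-\sx(v)$ over $v$ preceding $w$ on $\gamma$, with both in $\{|\hat s|\le T_0\}$. Put $h_0=2\log n/(3\rho_0)$.

\begin{lem}\label{L:backtrack}
Fix $\eps\in(0,1)$. With probability $1-o(1)$, if $\LE(\omega_1)$ crosses the strip $\{|\hat s|\le T_0\}$, then $|b(\LE(\omega_1))-h_0|\le\eps h_0$.
\end{lem}

\begin{proof}
For the edge walk, $e^{\rho_0\sx}$ is a martingale. With high probability $\omega_1$ has $O(n^{2/3})$ steps. A union bound over starting times gives the upper bound.

For the lower bound, put $r=\lceil(1-\eps/2)h_0\rceil$ and $j=\lceil r^{2/3}\rceil+1$. Tilting the walk by $e^{\rho_0\sx}$ gives a walk with drift $\delta$ in $z$ and centred steps in $s$. With probability at least $1/2$, the tilted walk increases $z$ by $r$ while changing $s$ by less than $j$ throughout. The edge walk makes such a \emph{rise} with probability at least $\frac12e^{-\rho_0(r+j)}$.

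Mark columns spaced $\lceil\log^2n\rceil$ apart in $\{|\hat s|\le T_0/2\}$. Begin a trial at the first visit $v$ of the unstopped walk to each marked column. The trial succeeds if the walk does the following, in order:
\begin{itemize}[nosep]
\item it takes $j$ steps in the direction $-s$, and then makes a rise;
\item it takes $2j$ more steps in the direction $-s$, arriving at a vertex $w$;
\item it reaches the next marked column without entering $\{s>s(w)\}$.
\end{itemize}
There are $n^{2/3-o(1)}$ independent trials. By (W2), each succeeds with probability at least $n^{-(2-\eps)/3-o(1)}$. So some trial succeeds with probability $1-o(1)$.

By (R1), the walk $\omega_1$ does not enter $\{s>s(w)\}$ after that trial. The step leaving $v$ and the step entering $w$ then each separate the past of the walk from its future. Hence $v$ and $w$ survive loop erasure, and $\sx(w)-\sx(v)\ge r-4j$.
\end{proof}

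\begin{proof}[Proof of Theorem \ref{T:fixed}]
We use two results of \cite{CDF26}, both for fixed $a$.
\begin{enumerate}[label=(C\arabic*)]
\item By their Theorem 2.2, $(\cA_i^{n,+}(0))_i$ converges in law to $(\cA_i(0))_i$.
\item By their Theorems 3.2 and 3.3, the following holds with probability $1-o(1)$ for fixed $i$ and $T$. If $v$ precedes $w$ on $\cS^-_{I+1-i}$, and both lie in $\Meso\cap\{|\hat s|\le T\}$, then $\sx(w)-\sx(v)\le i\,n^{1/4}\log^2n$.
\end{enumerate}
A point as in \eqref{E:line} with $t$ bounded has $\hat s=t+o(1)$ and $\hat z=x-t^2+o(1)$.

By (C1) and Theorem \ref{T:main}, the point defining $\cA_i^{n,+}(0)$ lies with high probability on a strand $\gamma_{j(i)}$, where $j(i)$ is tight. Thus $\cA_i^{n,+}(0)=\cP_{j(i)}(0)+o(1)$ in probability. The limit in (C1) is strictly ordered, so with high probability $j(1)<\dots<j(i)$. This gives $\cP_{j(i)}(0)\le\cP_i(0)$. The two sides have the same limit law, so their difference tends to $0$ in probability. Hence $j(i)=i$ with probability $1-o(1)$.

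By Corollary \ref{C:junction}, the junction is not on $\gamma_i$, so $\gamma_i$ is a subpath of $\cS^-_{I+1-i}$. Take the strands for the window $T+2$. Any other vertex of $\cS^-_{I+1-i}$ in $\Meso\cap\{|\hat s|\le T+1\}$ comes before or after all of $\gamma_i$. It would create a backtrack of order $n^{2/3}$, contradicting (C2). Part 1 now follows from Theorem \ref{T:main}(i).

For part 2, add the conclusion of Lemma \ref{L:backtrack}, for each witness, to the definition of $\Good$. By Theorem \ref{T:compare}, the estimate \eqref{E:good} still holds. The strands are portions of witnesses, so $b_n=(2+o(1))h_0$ in probability.
\end{proof}

\subsection{The converse}\label{S:converse}
Suppose that $L$ is bounded along a subsequence, and that some coupling satisfies (i) and (ii) for all $T,\eps,k$.

The strand $\gamma_1$ contains an edge from $(1,z)$ to $(0,z)$ for some $z$. So $1/\tau\le T+1$. Moreover, $\cP_1(0)$ is within $2\eps$ of $\cP_1(1/\tau)$, and within $\eps$ of the lattice $(\Z+M\delta)/\sigma$. The variables $\cP_1(0)$ and $\cP_1(t)-\cP_1(0)$, $t>0$, have no atoms. As $\eps$ is arbitrary, this forces $\sigma,\tau\to\infty$. Hence $\delta=L/\sigma\to0$ and $c\to1/2$. It follows that $M\delta/\sigma=2L^2/(c(1+c))$ is bounded.

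Rotation by $\pi$ preserves the dimer measure and exchanges the south forest with the north forest, which is built in the same way from the north vertices. The two forests do not meet, and their sources alternate along the top and bottom sides \cite[Lemmas 4.1 and 4.3]{CDF26}. By symmetry, the north backbone has strands crossing the line $s=0$ at heights
\[
\hat z=2M\delta/\sigma-\cP_i'(0)+o(1),
\]
where $\cP'$ is another copy of $\cP$.

Since $\cP_i'(0)\to-\infty$, we can choose $k$ and $H$ so that the following holds with probability at least $1/2$ for large $n$. Some segment of the line $s=0$, between the heights $\cP_1(0)+1$ and $H$, meets the north backbone only in its strands $k,k+1,k+2$, and contains all their crossings of the line. By (i) and (ii), with high probability the south backbone misses this segment.

A north backbone path is a simple curve joining two boundary points, so its net number of crossings of the segment is at most one. Once it joins a strand it follows that strand to the end, and all three strands cross in the same direction. Thus it contains at most one whole strand, and three different north paths meet the segment.

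However, two north sources on the same side are separated by a south backbone path. At most two north paths can therefore meet a segment that misses the south backbone. This contradiction completes the proof of Theorem \ref{T:main}.\qed

\section{Correlation kernel and estimates}\label{S:kernel}

\subsection{The Kasteleyn matrix}
Let $\tilde p$ be a positive stochastic nearest-neighbour kernel on $\Z^2$. Let $Z_{\tilde p}$ be the sum of $\prod_v\tilde p(v,F(v))$ over the forests that come from dimer configurations. Write each black vertex $b$ as an edge $b^-b^+$ of $\bar V$ with $\sy(b^+)>\sy(b^-)$. Following \cite{KPW00}, set
\[
\mathbb K(b^+,b)=\tilde p(b^+,b^-),\qquad\mathbb K(b^-,b)=-\tilde p(b^-,b^+)
\]
whenever the first argument lies in $V$. For a north vertex $w$ adjacent to $b$, set $\mathbb K(w,b)=1$ if $w$ is to the left of the edge $b^-\to b^+$, and $\mathbb K(w,b)=-1$ otherwise. The product of the entries around each face is negative, so $\mathbb K$ is a Kasteleyn matrix for $Z_{\tilde p}$.

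Let $\mathcal W$ be the space of functions on $\{-m-1\le\sx\le m\}$ that vanish for $\sy\le-m$ and are constant for $\sy\ge m$. Its dimension is $|V|$. For $\phi\in\mathcal W$, put $d\phi(b)=\phi(b^+)-\phi(b^-)$. Then $\mathbb K\,d\phi=(1-\tilde p)\phi$ on $V$.

At a north vertex, $\mathbb K\,d\phi$ vanishes. Indeed, in the interior it is the circulation of a gradient, and on the top and bottom sides it is a difference of two equal boundary values. This has two consequences.
\begin{enumerate}[label=(K\arabic*)]
\item If $\phi\in\mathcal W$ and $(1-\tilde p)\phi=\mathbf 1_w$ on $V$, then $d\phi=\mathbb K^{-1}(\cdot,w)$.
\item Up to a factor independent of $\tilde p$, the sum $Z_{\tilde p}$ equals the determinant of $1-\tilde p:\mathcal W\to\R^V$.
\end{enumerate}
For (K2), extend a basis of $d\mathcal W$ to a basis of the functions on black vertices. Then $\mathbb K$ is block triangular, and its other diagonal block involves only north rows.

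\subsection{An exact formula}
Let $p_0$ give weight $c/2$ to each step, and put $G_0=(1-p_0)^{-1}$. For $P=(\alpha,\beta)$, the function $e_P(v)=\alpha^s\beta^z$ is $p_0$-harmonic exactly when $P$ lies on the curve
\[
\mathcal E:\quad\alpha+\alpha^{-1}+\beta+\beta^{-1}=2/c.
\]
This is a smooth curve of genus one, with holomorphic differential
\[
\Omega=\frac{2\,d\beta}{c\beta(\alpha^{-1}-\alpha)}=-\frac{2\,d\alpha}{c\alpha(\beta^{-1}-\beta)}.
\]
The point $P_0=(1/a,a)$ lies on $\mathcal E$, and $e_{P_0}=a^\sy$. The function
\[
R=\frac{\alpha+\beta}{1+\alpha\beta}=\frac{2\alpha\beta}{c(1+\alpha\beta)^2}=\frac{c(\alpha+\beta)^2}{2\alpha\beta}
\]
has zeros and poles only at the four points at infinity. The orders of vanishing there are as follows.
\[
\begin{array}{c|cccc}
&\mathsf W=(0,0)&\mathsf E=(\infty,\infty)&\mathsf N=(0,\infty)&\mathsf S=(\infty,0)\\\hline
e_P(v)&\sx&-\sx&-\sy&\sy\\
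R^Me_P(v)&m+\sx&m-\sx&-m-\sy&\sy-m
\end{array}
\]

On $\mathcal E$, the condition $|\beta|=1$ forces $\alpha>0$ and $|\log\alpha|\ge\rho_0$, and symmetrically. Define four disjoint cycles:
\begin{align*}
\Gamma_1&=\{|\beta|=1,\ \alpha<1\},&\Gamma_2&=\{|\alpha|=1,\ \beta<1\},\\
\Gamma_3&=\{|\alpha|=1,\ \beta>1\},&\Gamma_4&=\{|\beta|=1,\ \alpha>1\}.
\end{align*}
Orient $\Gamma_1,\Gamma_3$ counterclockwise and $\Gamma_2,\Gamma_4$ clockwise in the variable of modulus one. Then $\Gamma_3-\Gamma_1$ bounds a region whose only point at infinity is $\mathsf N$. Likewise $\Gamma_2-\Gamma_4$ encloses only $\mathsf S$.

Put $\mathcal I_j(v)=\frac1{2\pi\ii}\int_{\Gamma_j}e_P(v)\Omega$. Fourier inversion in one variable gives $G_0(v,0)=\mathcal I_j(v)$ for $j=1,2,3,4$ when $s\ge0$, $z\ge0$, $z\le0$, $s\le0$, respectively. By the table, $\mathcal I_1=\mathcal I_3$ when $\sy\le0$, and $\mathcal I_2=\mathcal I_4$ when $\sy\ge0$. Therefore
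\begin{equation}\label{E:green}
G_0(v,0)=\mathcal I_1(v)\ \text{ if }\sy\le0,\qquad G_0(v,0)=\mathcal I_2(v)\ \text{ if }\sy\ge0.
\end{equation}

For a finite point $Q=(\alpha',\beta')\ne P_0$ of $\mathcal E$, define
\[
\mathcal C(P,Q)=\frac c2\left[\frac{\beta(1/\alpha'-\alpha)}{\beta-\beta'}-\frac{\beta(a-\alpha)}{\beta-a}\right].
\]
As a function of $P$, this vanishes at $\mathsf W$ and is bounded at $\mathsf N$ and $\mathsf S$. At $\mathsf E$ the poles of the two terms cancel. The singularities at $(1/\alpha',\beta')$ and $(a,a)$ are removable. Thus $\mathcal C(\cdot,Q)\Omega$ has only two poles, with residue $1$ at $Q$ and residue $-1$ at $P_0$. When $\alpha'=\pm1$ this follows by continuity.

Let $\Phi_Q(v)$ be the residue at $P=\mathsf N$ of $R(P)^Me_P(v)\mathcal C(P,Q)\Omega$. It is a $p_0$-harmonic function of $v$. For $-m-1\le\sx\le m$, the table and the residue theorem give
\begin{equation}\label{E:Phi}
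\Phi_Q(v)=\begin{cases}0,&\sy\le-m,\\R(P_0)^Ma^\sy-R(Q)^Me_Q(v),&\sy\ge m.\end{cases}
\end{equation}
The zero of $\mathcal C$ at $\mathsf W$ is needed here when $\sx=-m-1$.

For $0<\eta<\rho_0$, let $\Gamma_1^\pm=\{|\beta|=e^{\pm\eta},\ |\alpha|<1\}$, oriented as $\Gamma_1$. Define
\begin{equation}\label{E:B}
B_0(v,w)=\frac1{(2\pi\ii)^2}\int_{P\in\Gamma_3-\Gamma_1^-}\int_{Q\in\Gamma_1^+-\Gamma_2}\frac{R(P)^Me_P(v)}{R(Q)^Me_Q(w)}\,\mathcal C(P,Q)\,\Omega(Q)\,\Omega(P),
\end{equation}
and put $B(v,w)=a^{\sy(w)-\sy(v)}B_0(v,w)$. Then $pB=Bp=B$.

\begin{proof}[Proof of \eqref{E:det}]
The $P$-contour encloses $\mathsf N$ and $\Gamma_1^+$, but neither $\Gamma_2$ nor $P_0$. Hence
\[
B_0(v,w)=\mathcal I_1(v-w)+\frac1{2\pi\ii}\int_{\Gamma_1^+-\Gamma_2}\frac{\Phi_Q(v)}{R(Q)^Me_Q(w)}\,\Omega(Q).
\]
Let $w\in V$ and $-m-1\le\sx(v)\le m$. If $\sy(v)\le-m$, then \eqref{E:green} and \eqref{E:Phi} give $B_0(v,w)=G_0(v,w)$. If $\sy(v)\ge m$, they show that $B_0(v,w)-G_0(v,w)$ is a constant multiple of $a^{\sy(v)}$.

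So $\mathcal G=G-B$ satisfies $\mathcal G(\cdot,w)\in\mathcal W$ and $(1-p)\mathcal G=1$. By (F1), (K1) and Kenyon's formula for local statistics \cite{Ken97},
\[
\P(F|_{\Lambda^\circ}=\ff)=\det\big[p(v,\ff(v))\big(\mathcal G(v,w)-\mathcal G(\ff(v),w)\big)\big]_{v,w\in\Lambda^\circ}.
\]
This equals $p(\ff)\det((1-p_\ff)\mathcal G)_{\Lambda^\circ\times\Lambda^\circ}$, which is \eqref{E:det}.
\end{proof}

\subsection{The junction}
\begin{proof}[Proof of Theorem \ref{T:junction}]
Let $u=e^{\lambda\sx+\mu\sy}$. The constraint says that $u$ is $p$-harmonic. So $\tilde p(v,w)=p(v,w)u(w)/u(v)$ is stochastic, and $a^\sy u=e_Q$ for a point $Q$ with $\alpha'\beta'=e^{2\lambda}$. We may assume that $Q\ne P_0$. Put
\[
\Pi=\prod_{\text{non-corner sinks}}u\ \Big/\prod_{\text{sources}}u.
\]
We compute $Z_{\tilde p}/Z_p$ in two ways.

By (F2) and the matrix-tree theorem, $Z_{\tilde p}$ is the sum over backbones of $\tilde p(\cS)\det(1-\tilde p)_{V\setminus\cS}$. This determinant is unchanged when $\tilde p$ is replaced by its conjugate $p$. By (F3) and telescoping, $\tilde p(\cS)=p(\cS)\,u(\jj)\,\Pi$. Thus $Z_{\tilde p}/Z_p=\Pi\,\E u(\jj)$.

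Next use (K2), with the basis of $\mathcal W$ formed by $\chi=\mathbf 1(\sy\ge m)$ and the indicators of the vertices with $|\sy|<m$. We have $(1-\tilde p)\phi=u^{-1}(1-p)(u\phi)$. Extracting factors of $u$ from the rows, and from the columns other than $\chi$, produces $\Pi$. What remains is the matrix for $p$, with its column $(1-p)\chi$ replaced by $(1-p)(u\chi)$.

The function $-\Phi_Q/(R(Q)^Ma^\sy)$ is $p$-harmonic. By \eqref{E:Phi}, it equals $u\chi-\varkappa\chi$ plus a function supported in $\{|\sy|<m\}$, where
\[
\varkappa=\big(R(P_0)/R(Q)\big)^M=(\cosh\lambda)^{2M}.
\]
So the new column is $\varkappa$ times the old one, plus a combination of the other columns. This gives $Z_{\tilde p}/Z_p=\Pi\varkappa$.
\end{proof}

\subsection{Asymptotics, uniformly in the weight}
We prove \eqref{E:limit}, assuming that $L\to\infty$. Near $\Gamma_1$, write $\beta=e^q$ and $\alpha=e^{-\rho(q)}$, where
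\[
\cosh\rho(q)=1/c-\cosh q,\qquad\rho(0)=\rho_0,\qquad\Omega=\frac{dq}{c\sinh\rho}.
\]
Let $q=\xi+\ii\theta$ with $|\theta|\le\pi$, and put $\langle\theta\rangle=\delta+|\theta|$.

\emph{Step 1: derivatives.} For $|\xi|\le\delta$, the number $\cosh\rho-1=\delta^2/c+1-\cosh q$ has real part at least $\delta^2/(2c)+1-\cos\theta$. So $\rho$ is analytic there. Since $c\ge1/4$ or $\delta^2\ge1/2$, we obtain
\begin{equation}\label{E:sinh}
|\cosh\rho-1|\asymp\langle\theta\rangle^2/c,\qquad|\cosh\rho+1|\asymp1/c,\qquad|\sinh\rho|\asymp\langle\theta\rangle/c,
\end{equation}
with absolute constants. In particular $\rho'=-\sinh q/\sinh\rho=O(c)$.

We have $R=\cosh\frac{\rho+q}2/\cosh\frac{\rho-q}2$. The function $f(q)=\log R-\delta q$ is odd and real on the real axis. Differentiation gives $f'=\psi(\rho)-\psi(\rho_0)$, where
\[
\psi(\rho)=\frac{2\cosh\rho-1/c}{\sinh\rho},\qquad\psi'(\rho)=\frac{1/c}{\cosh\rho+1}+\frac{\delta^2/c}{\sinh^2\rho}.
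\]
By \eqref{E:sinh}, $\psi'=O(1)$, and so $f''=O(c)$. For $|\xi|\le\delta/2$, Cauchy's estimates now give
\begin{equation}\label{E:derivs}
\rho'',f'''=O(c/\delta),\qquad\rho''',f''''=O(c/\delta^2).
\end{equation}
At the origin, $f'=f''=0$, $\rho''=-c/\delta$ and $f'''=-c(1+c)/\delta$.

On the imaginary axis, $\rho$ is real and $\cosh\rho\le1/c+1$, so $\psi'\ge1/2$. Put $\Theta(\theta)=\tau(\rho(\ii\theta)-\rho_0)$ and $\hat\theta=\sigma\theta$. Then
\begin{equation}\label{E:Theta}
\tau f'(\ii\theta)\ge\frac{\Theta(\theta)}2,\qquad\Theta(\theta)\ge\tau\,\frac{1-\cos\theta}{\sinh\rho(\ii\theta)}\ge\frac{c_1\hat\theta^2}{1+|\hat\theta|}.
\end{equation}

\emph{Step 2: the exponential factors.} Let $H_v(P)=R(P)^Me_P(v)e^{\rho_0s(v)}$. Then $B^*(v,w)$ is the integral \eqref{E:B} with $H_v(P)/H_w(Q)$ in place of the first factor. Near $\Gamma_1$,
\[
\log H_v=Mf(q)+\hat z\sigma q-\hat s\tau(\rho(q)-\rho_0).
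\]
Suppose that $v\in\Lambda_T$ and that $\hat q=\sigma q$ is bounded. Then \eqref{E:derivs} gives
\begin{equation}\label{E:local}
\log H_v=-\hat q^3/3+\hat s\hat q^2+\hat z\hat q+O(1/L).
\end{equation}

Take $\eta=\kappa/\sigma$ with $\kappa=3(T+1)$, so that $\eta=o(\delta)$. Expand around $\ii\theta$. The numbers $f(\ii\theta)$, $f''(\ii\theta)$ and $\rho'(\ii\theta)$ are imaginary, and $M/\sigma=\tau/(1+c)$. By \eqref{E:derivs} and \eqref{E:Theta}, on $\Gamma_1^-$ we have
\[
\operatorname{Re}Mf(q)\le-\kappa\Theta/3+C,\qquad\operatorname{Re}\tau(\rho(q)-\rho_0)=\Theta+O(1).
\]
Hence $|H_v|\le Ce^{-\Theta}$ on $\Gamma_1^-$. In the same way, $|1/H_w|\le Ce^{-\Theta}$ on $\Gamma_1^+$.

On $\Gamma_3$, write $\alpha=e^{\ii\theta}$ and $\beta=e^{\rho(\ii\theta)}$. There $|R|=1$, so by \eqref{E:scales},
\[
|H_v|=e^{\rho_0s+z\rho(\ii\theta)}\le e^{-M\delta\rho(\ii\theta)/2}\le e^{-L^3-\Theta}.
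\]
The same bound holds for $|1/H_w|$ on $\Gamma_2$.

\emph{Step 3: the remaining factors.} Let $\theta,\theta'$ be the parameters of $P,Q$. By \eqref{E:sinh}, on all four contours we have $|\Omega|\le C\,d\theta/\langle\theta\rangle$ and $|\alpha^{\pm1}-1|\le C\langle\theta\rangle/c$. For every pair of contours, $|\log|\beta'/\beta||\ge1/\sigma$. Also $|a/\beta|\le e^{-\delta/2}$ on the $P$-contours, and $1-a\le C\delta$.

The first term of $\mathcal C$ is therefore at most $C\sigma(\langle\theta\rangle+\langle\theta'\rangle)$ in absolute value. The second is at most $C\langle\theta\rangle/\delta$, which is smaller than this bound by a factor $O(1/L)$. It follows that
\[
L\,|\mathcal C\,\Omega(P)\,\Omega(Q)|\le C\,d\hat\theta\,d\hat\theta'.
\]

\emph{Step 4: the limit.} By Steps 2 and 3 and \eqref{E:Theta}, the three terms involving $\Gamma_2$ or $\Gamma_3$ contribute $O(e^{-L^3})$ to $LB^*$. On $\Gamma_1^-\times\Gamma_1^+$, the integrand of $LB^*$ is dominated by
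\[
C\exp\Big(-\frac{c_1\hat\theta^2}{1+|\hat\theta|}-\frac{c_1\hat\theta'^2}{1+|\hat\theta'|}\Big).
\]
For bounded $\hat q$ and $\hat q'$, we have
\[
c\sinh\rho=\delta(1+o(1)),\qquad\mathcal C=\frac{L(1+o(1))}{\hat q-\hat q'}.
\]
The contour $\Gamma_1^-$ carries a minus sign in \eqref{E:B}. So by \eqref{E:local} and dominated convergence, $LB^*(v,w)$ differs from the integral \eqref{E:airy} at $(\hat v;\hat w)$ by $o(1)$, uniformly in $v,w\in\Lambda_T$. This proves \eqref{E:limit} and completes the proof of Proposition \ref{P:kernel}.\qed

\end{document}
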